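\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of the nonexistence of stable discrete maps]{A short proof of the nonexistence of stable discrete maps into K\"ahler $C$-spaces and some symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajigaya proved that K\"ahler $C$-spaces of positive holomorphic sectional curvature and certain compact symmetric spaces admit no non-trivial stable critical point of the length or the energy of maps from a finite weighted graph. We give a short proof of both of his theorems. The K\"ahler case needs neither the curvature assumption nor any structure theory. The explicit computation for $G_2/SO(4)$ is replaced by one symmetry of a maximal flat.
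\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected graph, possibly with loops and multiple edges, whose edges $e\in E\neq\emptyset$ carry weights $m_E(e)>0$. A piecewise smooth map $f$ from $X$ to a closed connected Riemannian manifold $(M,g)$ has \emph{length} and \emph{energy}
\[
\mathbf L(f)=\sum_{e\in E}m_E(e)\int_0^1|\dot f_e|\,dt,\qquad
\mathbf E(f)=\frac12\sum_{e\in E}m_E(e)\int_0^1|\dot f_e|^2\,dt,
\]
where $f_e:[0,1]\to M$ is the restriction to $e$. We count each edge once; counting both orientations, as in \cite{K}, doubles both functionals. The critical points of $\mathbf E$ are the \emph{discrete harmonic maps} of Colin de Verdi\`ere \cite{CdV} and Kotani--Sunada \cite{KS}. A critical point of $\mathbf L$ with all $\dot f_e$ nowhere zero is a \emph{discrete minimal immersion}. A critical point is \emph{stable} if the functional has non-negative second derivative along every piecewise smooth deformation.

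Positive curvature does not rule out stability, even when $M$ is simply connected. Ziller \cite{Z} found stable closed geodesics in Berger spheres, and Cheng \cite{Ch} found stable geodesic nets in convex hypersurfaces. Kajigaya \cite{K} ruled it out for two classes of homogeneous spaces. The purpose of this paper is to simplify the proofs of his two main theorems. The first concerns K\"ahler $C$-spaces.

\begin{theorem}\label{thm:1}
A simply connected compact homogeneous K\"ahler manifold $(M,J,g)$ admits no stable discrete minimal immersion and no non-constant stable discrete harmonic map from a finite weighted graph.
\end{theorem}

This is \cite[Theorem 1.1]{K} without its assumption of positive holomorphic sectional curvature. Li--Petersen \cite{LP} recently showed that the assumption always holds (see Lee \cite{Lee} for another proof), so the statement above also follows by combining \cite{K} and \cite{LP}. Our proof uses neither result.

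The second theorem is \cite[Theorem 1.2]{K}. Call $M$ \emph{strongly unstable} if every stable smooth harmonic map from a compact Riemannian manifold to $M$ is constant.

\begin{theorem}\label{thm:2}
Let $M$ be a simply connected compact irreducible Riemannian symmetric space.
\begin{enumerate}
\item Suppose that $M$ is strongly unstable, or Hermitian, or of rank at most $3$ and different from $SO(q+3)/SO(q)\times SO(3)$, $q\ge4$. Then $M$ admits no stable discrete minimal immersion from a finite weighted graph.
\item Suppose that $M$ is strongly unstable, or Hermitian, or the group $G_2$. Then every stable discrete harmonic map from a finite weighted graph to $M$ is constant.
\end{enumerate}
\end{theorem}

Like Kajigaya, we use the averaging method of Lawson--Simons \cite{LS}, with test fields that are already known. Gradients of eigenfunctions were used by Howard--Wei \cite{HW} and Ohnita \cite{O}. Killing fields rotated by $J$ were used by Burns--Burstall--de Bartolomeis--Rawnsley \cite{BBBR} and Ohnita--Udagawa \cite{OU}, as was the passage from a vanishing trace to the null space of the Hessian. The simplification comes from three points.

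First, in both theorems the test fields are the gradients of the components of an immersion $F$ into a sphere, and one lemma treats them together. If the averaged second variation of the energy vanishes at a stable map, then $F$ maps each edge to a polynomial curve, which cannot lie on a sphere unless it is constant. This makes the holomorphic sectional curvature irrelevant. Boundary terms at the vertices never appear.

Second, in the K\"ahler case the average is found by differentiating two constant functions twice. We do not need to realize $M$ as an adjoint orbit or to decompose its tangent space.

Third, the longest part of \cite{K}, its Section 5, builds an immersion $G_2/SO(4)\to\R^{27}$ through a symmetric R-space and shows, by computing with roots and a basis of $\mathfrak g_2$, that its second fundamental form is isotropic. We observe that isotropy is forced by a rotation of order three in the Weyl group, and that Bochner's formula then supplies the constant. The absence of a proper quartic invariant for $G_2$ is itself classical; compare \cite{Ok}.

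The numerical criteria in Proposition \ref{prop:sym} are Kajigaya's, and our proof of them condenses his. As in \cite{K}, the classification of symmetric spaces and the known list of those with small first eigenvalue are used to match the criteria with the statement of Theorem \ref{thm:2}.

Section \ref{sec:pre} contains the averaging lemma, and Section \ref{sec:I} proves Theorem \ref{thm:1}. Section \ref{sec:II} proves Theorem \ref{thm:2} except for $G_2/SO(4)$, which is treated in Section \ref{sec:g2}.

\section{Preliminaries}\label{sec:pre}

Put $p=1$ for the length and $p=2$ for the energy. We say that $M$ has property $(\mathbf N_1)$ if it admits no stable discrete minimal immersion, and property $(\mathbf N_2)$ if it admits no non-constant stable discrete harmonic map.

\subsection{Second variation}

Let $f$ be a discrete minimal immersion ($p=1$) or a non-constant discrete harmonic map ($p=2$). Variations inside a single edge show that each $f_e$ is a geodesic, after a harmless reparametrization if $p=1$. Let $E'\neq\emptyset$ be the set of edges on which $f$ is not constant. For $e\in E'$, let $\gamma_e:[0,\ell_e]\to M$ be $f_e$ parametrized by arc length $t$. We write $T=\gamma_e'$ and $w_e=m_E(e)\ell_e^{\,p-1}>0$. A prime on a vector field along $\gamma_e$ denotes $\nabla_T$.

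Let $\cV$ be the space of fields along $f$ spanned by the restrictions of smooth vector fields on $M$ and the smooth fields supported in the interior of an edge of $E'$. For $W\in\cV$, the deformation $f_s=\exp_f(sW)$ keeps constant edges constant. The curves $s\mapsto f_s(x)$ are geodesics, so the classical second variation formula on each edge has no boundary term. Hence the second derivative of the functional at $s=0$ is $I_p(W,W)$, where
\[
I_p(V,W)=\sum_{e\in E'}w_e\int_0^{\ell_e}\Big\{\langle V',W'\rangle-\langle R(V,T)T,W\rangle-(2-p)\langle V',T\rangle\langle W',T\rangle\Big\}\,dt .
\]
If $f$ is stable, the symmetric form $I_p$ is positive semi-definite on $\cV$.

\subsection{Averaging}

For a smooth map $F=(h_1,\dots,h_k):M\to\R^k$, put $V_a=\nabla h_a$ and $B=(\Hess h_1,\dots,\Hess h_k)$. If $N$ is parallel along a geodesic with tangent $T$, then $(dF(N))'=B(T,N)$. For a unit tangent vector $v$, define
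\[
Q_2(v)=\sum_a\Big\{|\nabla_vV_a|^2-\langle R(V_a,v)v,V_a\rangle\Big\},\qquad
Q_1(v)=Q_2(v)-|B(v,v)|^2 .
\]

\begin{lemma}\label{lem:key}
Suppose that $f$ is stable and that $Q_p(v)\le0$ for all unit vectors $v$. Then the following hold along each $\gamma_e$.
\begin{enumerate}
\item $Q_p(T)=0$.
\item Let $N$ be a parallel field with $R(N,T)T=0$, orthogonal to $T$ if $p=1$. Then $dF(N)$ is an affine function of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
0\le\sum_aI_p(V_a,V_a)=\sum_{e\in E'}w_e\int_0^{\ell_e}Q_p(T)\,dt\le0 .
\]
This gives (1), and also $I_p(V_a,V_a)=0$ for each $a$. As $I_p$ is semi-definite, $V_a$ lies in its null space. So for every smooth function $\varphi$ with compact support in $(0,\ell_e)$,
\[
0=I_p(\varphi N,V_a)=w_e\int_0^{\ell_e}\varphi'\,\langle N,V_a\rangle'\,dt .
\]
Thus $dh_a(N)=\langle N,V_a\rangle$ has constant derivative.
\end{proof}

If $|F|$ is constant, the vanishing of $\Hess|F|^2$ reads
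\begin{equation}\label{eq:sphere}
\langle B(u,v),F\rangle=-\langle dF(u),dF(v)\rangle=-\sum_a\langle V_a,u\rangle\langle V_a,v\rangle .
\end{equation}

\begin{proposition}\label{prop:crit}
If $F$ is an immersion, $|F|$ is constant and $Q_2\le0$, then $M$ has properties $(\mathbf N_1)$ and $(\mathbf N_2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:sphere}, $B(v,v)\ne0$ for every unit vector $v$. Hence $Q_1<0$, and Lemma \ref{lem:key}(1) gives $(\mathbf N_1)$. If $f$ were a non-constant stable harmonic map, Lemma \ref{lem:key}(2) with $N=T$ would make $F\circ\gamma_e$ a polynomial in $t$. A polynomial curve with constant norm on an interval is constant, whereas $F\circ\gamma_e$ is an immersion.
\end{proof}

All our maps $F$ arise as follows. A group $G$ acts transitively on $M$ by isometries, $\cH$ is a finite-dimensional $G$-invariant space of smooth functions, and $h_1,\dots,h_k$ is an $L^2$-orthonormal basis of $\cH$, up to a common factor. We call $F$ the \emph{map associated with $\cH$}. Each element of $G$ changes the basis by an orthogonal matrix. Therefore $|F|^2$, $\sum_a|V_a|^2$ and $|B|^2$ are constant, and the functions $|dF(v)|^2$, $\sum_a|\nabla_vV_a|^2$ and $|B(v,v)|^2$ on $TM$ are $G$-invariant.

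\section{Non-existence of stable discrete maps I}\label{sec:I}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $G$ be the group of holomorphic isometries, and let $\cH$ be the space of functions $h$ of mean zero for which $J\nabla h$ is a Killing field. This space is finite-dimensional and $G$-invariant. Let $F$ be the associated map, and put $Z_a=JV_a$.

A vector field $Z$ generated by $G$ preserves the K\"ahler form $\omega$, so $\iota_Z\omega$ is closed. It is exact because $M$ is simply connected, and hence $Z=J\nabla h$ with $h\in\cH$. Such fields span every tangent space, so $F$ is an immersion. By Proposition \ref{prop:crit}, it suffices to show that $Q_2=0$.

The endomorphism $\nabla V_a$ is symmetric and $J\nabla V_a=\nabla Z_a$ is skew. So $\nabla V_a$ commutes with $J$, that is, $B(Ju,Jv)=B(u,v)$. Then the right side of \eqref{eq:sphere} is $J$-invariant too, which means that
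\[
\sum_aV_a\otimes V_a=\sum_aZ_a\otimes Z_a .
\]
Also $|\nabla_vV_a|=|\nabla_vZ_a|$, so we may replace $V_a$ by $Z_a$ in the definition of $Q_2$. Along any geodesic with unit tangent $T$, the Killing field $Z_a$ satisfies the Jacobi equation $Z_a''=-R(Z_a,T)T$. Therefore
\[
Q_2(T)=\sum_a\Big\{|Z_a'|^2+\langle Z_a'',Z_a\rangle\Big\}=\frac12\Big(\sum_a|Z_a|^2\Big)''=0,
\]
since $\sum_a|Z_a|^2=\sum_a|V_a|^2$ is constant.
\end{proof}

\section{Non-existence of stable discrete maps II}\label{sec:II}

\subsection{Criteria for the non-existence}\label{subsec:crit}

Let $M=G/K$ be a simply connected compact irreducible symmetric space of dimension $n$. The isotropy representation is irreducible, so every invariant quadratic form on $TM$ is a constant multiple of $g$. In particular $\Ric=cg$, where $c>0$.

Let $\lambda>0$ be an eigenvalue of the Laplacian, and let $F$ be the map associated with its eigenspace. Since $|dF(v)|^2$ is an invariant quadratic form, we can scale $F$ to be an isometric immersion. Then $B$ is its second fundamental form, $\tr B=-\lambda F$, and $\sum_a|V_a|^2=n$. Integration by parts and Bochner's formula give
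\[
\int_M|V_a|^2=\lambda\int_Mh_a^2,\qquad \int_M|\Hess h_a|^2=(\lambda-c)\int_M|V_a|^2 .
\]
Summing over $a$, we obtain
\begin{equation}\label{eq:norms}
|F|^2=n/\lambda,\qquad |\tr B|^2=n\lambda,\qquad |B|^2=n(\lambda-c).
\end{equation}
The invariant quadratic form $\sum_a|\nabla_vV_a|^2$ has trace $|B|^2$, so it equals $(\lambda-c)|v|^2$. As $F$ is isometric, $\sum_a\langle R(V_a,v)v,V_a\rangle=\Ric(v,v)$. Hence, for unit $v$,
\begin{equation}\label{eq:Q}
Q_2(v)=\lambda-2c,\qquad Q_1(v)=\lambda-2c-|B(v,v)|^2 .
\end{equation}

\begin{proposition}[cf.\ {\cite[Section 4]{K}}]\label{prop:sym}
\leavevmode
\begin{enumerate}
\item If $\lambda\le2c$, then $M$ has properties $(\mathbf N_1)$ and $(\mathbf N_2)$.
\item If $\rank M\ge2$ and $\lambda/2c\le n/(n-1)$, then $M$ has property $(\mathbf N_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{eq:Q} and Proposition \ref{prop:crit}.

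For (2), let $v$ be a unit vector. By \eqref{eq:sphere} we have $\langle B(v,v),F\rangle=-1$, so
\[
|B(v,v)|^2\ge|F|^{-2}=\lambda/n\ge\lambda-2c .
\]
Thus $Q_1\le0$. Suppose that $f$ is a stable minimal immersion, and fix an edge $e$. By Lemma \ref{lem:key}(1), equality holds above for $v=T$, so $B(T,T)=-(\lambda/n)F$ along $\gamma_e$. The geodesic $\gamma_e$ lies in a totally geodesic flat of dimension at least $2$. It therefore carries a parallel unit normal field $N$ with $R(N,T)T=0$. By Lemma \ref{lem:key}(2), $dF(N)$ is affine in $t$. It has norm $1$, so it is constant, and $B(T,N)=0$. Now the Gauss equation and \eqref{eq:sphere} give the contradiction
\[
0=\langle R(N,T)T,N\rangle=\langle B(T,T),B(N,N)\rangle-|B(T,N)|^2=\lambda/n. \qedhere
\]
\end{proof}

\subsection{Compact symmetric spaces}

We use three published facts. Here $\lambda_1$ is the first positive eigenvalue.
\begin{enumerate}
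\item[(a)] The identity map of a compact Einstein manifold with $\Ric=cg$ is a stable harmonic map if and only if $\lambda_1\ge2c$ (Smith \cite{S}).
\item[(b)] We have $\lambda_1<2c$ for $S^m$ ($m\ge3$), for $SU(m)$, $Sp(m)$ and $SU(2m)/Sp(m)$ ($m\ge2$), for the quaternionic Grassmannians, and for $E_6/F_4$ and $F_4/Spin(9)$ \cite{HW,O}.
\item[(c)] By Cartan's classification \cite[Chapter X]{H}, if $\rank M\le3$, then $M$ is Hermitian, or occurs in (b), or is $SO(q+3)/SO(q)\times SO(3)$ with $q\ge4$, or is one of the five spaces in Table \ref{tab}. Here we identify $Spin(5)=Sp(2)$, $Spin(6)=SU(4)$ and $SO(6)/SO(3)\times SO(3)=SU(4)/SO(4)$.
\end{enumerate}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c||c|c|c|}\hline
$M$ & rank & $n$ & $\lambda/2c$ & $\rho$ & $d$ & $\kappa$\\ \hline\hline
$G_2$ & $2$ & $14$ & $1$ & $\C^7$ & $7$ & $4$\\ \hline
$SU(3)/SO(3)$ & $2$ & $5$ & $10/9$ & $S^2\C^3$ & $6$ & $6/5$\\ \hline
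$SU(4)/SO(4)$ & $3$ & $9$ & $9/8$ & $S^2\C^4$ & $10$ & $4/3$\\ \hline
$Spin(7)$ & $3$ & $21$ & $21/20$ & spin & $8$ & $5$\\ \hline
$G_2/SO(4)$ & $2$ & $8$ & $7/6$ & $S^2_0\C^7$ & $27$ & $4/9$\\ \hline
\end{tabular}
\medskip
\caption{An eigenvalue $\lambda$ for each of the five remaining spaces.}\label{tab}
\end{table}

The eigenvalues in Table \ref{tab} are known \cite[p.~187]{KOT}, and the last three columns allow a direct check. Give a compact simple group $U$ the metric defined by its Killing form. Let $\rho$ be an irreducible representation of dimension $d$, and write the Killing form as $\kappa$ times the trace form of $\rho$. Taking traces shows that the Casimir operator acts on $\rho$ by $\dim U/(\kappa d)$. This number is an eigenvalue on $U$, where $2c=1/2$. If $\rho$ has a non-zero $K$-fixed vector, it is also an eigenvalue on the symmetric space $U/K$, where $2c=1$. The fixed vectors needed here are the quadratic form defining $SO(m)\subset SU(m)$, and the trace-free part of the projection onto $\R^3$ in the $SO(4)$-invariant splitting $\R^7=\R^3\oplus\R^4$.

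\begin{proof}[Proof of Theorem \ref{thm:2}]
Hermitian spaces are covered by Theorem \ref{thm:1}. If $M$ is strongly unstable, its identity map is unstable, so $\lambda_1<2c$ by (a). Proposition \ref{prop:sym}(1) therefore applies to these spaces, to those in (b), and to $G_2$. This proves (2). By (c), only the last four rows of Table \ref{tab} remain for (1). The spaces $SU(3)/SO(3)$, $SU(4)/SO(4)$ and $Spin(7)$ satisfy $\lambda/2c\le n/(n-1)$, so Proposition \ref{prop:sym}(2) applies. The last space is the subject of Theorem \ref{thm:g2}.
\end{proof}

\section{The case of $G_2/SO(4)$}\label{sec:g2}

\begin{theorem}\label{thm:g2}
The space $G_2/SO(4)$ has property $(\mathbf N_1)$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{subsec:crit}, with $n=8$, $2c=1$ and $\lambda=7/6$. Let $\fa\subset T_oM$ be the tangent plane of a maximal flat. Every vector of $T_oM$ is $K$-conjugate to a vector of $\fa$, and each element of the Weyl group of $\fa$ is induced by an element of $K$ \cite[Chapters V and VII]{H}. Here the Weyl group is that of $G_2$, so it contains the rotation by $2\pi/3$.

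The function $|B(v,v)|^2$ is a $K$-invariant quartic form. On the unit circle of $\fa$, it is thus a trigonometric polynomial with frequencies $0$, $2$, $4$ and with period $2\pi/3$. Such a function is constant. Hence $|B(v,v)|^2$ takes the same value on all unit vectors, and this value is its mean over the unit sphere.

For a symmetric bilinear form $A$ on $\R^n$, the mean of $A(v,v)^2$ over the unit sphere is $\big((\tr A)^2+2|A|^2\big)/\big(n(n+2)\big)$. Applying this to the components of $B$ and using \eqref{eq:norms}, we find
\[
|B(v,v)|^2=\frac{|\tr B|^2+2|B|^2}{n(n+2)}=\frac{3\lambda-2c}{n+2}=\frac14 .
\]
By \eqref{eq:Q}, $Q_1=\frac16-\frac14<0$, and Lemma \ref{lem:key}(1) completes the proof.
\end{proof}

\end{document}
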